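\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BA}{\mathbb A}
\newcommand{\BP}{\mathbb P}
\newcommand{\Weyl}{\mathbb W}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
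\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oW}{\overline{\mathcal W}{}}
\newcommand{\oS}{\overline{\mathcal S}}
\newcommand{\oZ}{\mathring Z}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sT}{\mathscr T}
\newcommand{\bN}{\mathbf N}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\sfu}{\mathsf u}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfd}{\mathsf d}
\newcommand{\hI}{\hat I}

\begin{document}

\title[Coulomb branches with symmetrizers and slices]
{Coulomb branches with symmetrizers and slices:\\ a proof by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nakajima and Weekes that Coulomb
branches of type $BCFG$ are generalized affine Grassmannian slices, and that
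their positive parts are zastava spaces. We show that the two coordinate rings
are the same intersection of copies of the Coulomb branch algebra of the pure
gauge theory. The argument is uniform in all finite types. It uses neither
factorization, nor the Cohen--Macaulay property, nor a classification of rank
two cases.
\end{abstract}

\maketitle

\section{Introduction}

Let $(c_{ij})_{i,j\in I}$ be a Cartan matrix of finite type, and let $V$, $W$
be $I$-graded vector spaces. Extending the construction of Braverman,
Finkelberg and Nakajima \cite{BFN1}, Nakajima and Weekes \cite{NW} attached a
Coulomb branch $\cM_C$ to these data. They proved in type $BCFG$ that $\cM_C$
is an open zastava space if $W=0$, that it is a generalized slice in the affine
Grassmannian in general, and that its positive part is a zastava space
\cite[Theorem~4.1]{NW}. Type $ADE$ had been treated in \cite{BFN2}. In this
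note we give a simpler proof of all three statements, for every finite type and
every orientation (Theorem~\ref{thm:main}).

The proof in \cite{NW} follows \cite{BFN2}. Both varieties map to a
configuration space of colored points, and they are compared over the generic
point of each diagonal. One needs to know that slices and zastava spaces are
normal, and one uses the Cohen--Macaulay property and the flatness of the map
to control what happens in codimension two. One also needs the factorization of
slices, which comes from their description as affine blowups (see \cite{Zhou}
for the details outside type $ADE$). This reduces the problem to a list of
small cases, which are matched by explicit equations. The equations for $B_2$
are taken from \cite{BDF}, and those for $G_2$ are found by a primary
decomposition on a computer \cite[Appendix~A]{NW}.

We use none of these steps. Let $\cM_0$ be the Coulomb branch of the pure gauge
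theory. It is an open subset of an affine space, and a point of it gives a
matrix in $\SL_2(\CC[z])$ for each $i\in I$. Multiplying these matrices and one
torus element in some order $\prec$, we get a birational morphism from $\cM_0$
to the slice. Thus we get a copy $\cA_\prec$ of $\CC[\cM_0]$ in the function
field of the slice. We prove
\[
  \CC[\cM_C]=\bigcap_\prec\cA_\prec=\CC[\oW^\lambda_\mu].
\]
The first equality holds because two Euler classes are coprime. For the second,
we observe that a divisor missed by all the charts would be stable under two
unipotent groups. These groups move every point, outside a subset of
codimension two, into the charts. So there is no such divisor.

Let us indicate where the ingredients come from. The first equality is a
version of Teleman's gluing theorem \cite{Tel}, which was extended to theories
without a mass parameter by Gannon and Webster \cite{GW}. We adapt Teleman's
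argument to symmetrizers. The multiplication of slices was introduced in
\cite[\S2(vi)]{BFN2}, and it was used to construct open charts in
\cite{KP,KPW}. The actions of the simple root subgroups on slices were studied
by Kamnitzer, Pham and Weekes \cite{KPW}. Describing a ring by a few charts
which cover up to codimension two is a standard method for cluster algebras
\cite{BFZ}. We pass from slices to zastava by taking $\lambda$ large, as
Braverman and Finkelberg do in \cite[\S2]{BF}. What is new, as far as we know,
is the second equality, its proof, and its use to identify the Coulomb branch.

Besides standard facts on reductive groups and equivariant homology, we rely on
two things. One is the construction of the Coulomb branch algebra, in the form
\eqref{eq:embed} below. Nothing else is taken from \cite{NW}. The other is the
normality of affine Schubert varieties. The properties of slices that we need
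are proved here, and we need no property of zastava spaces beyond their
definition. We do not discuss quantization.

We recall the definitions and introduce the rings $\cA_\prec$ in
\S\ref{sec:def}. In \S\ref{sec:glue} we prove the first equality. In
\S\ref{sec:charts} we construct the charts and the unipotent actions, and in
\S\ref{sec:main} we deduce the theorem. Appendix~\ref{sec:app} contains a short
proof of the known normality of slices.

\section{Definitions}\label{sec:def}

\subsection{A framed quiver}

Put $m_{ij}=-c_{ij}$ for $i\ne j$. If $i$ and $j$ are adjacent, then one of
$m_{ij}$, $m_{ji}$ equals $1$. So the integers $g_{ij}$ and $f_{ij}$ of
\cite{NW} are $1$ and $m_{ij}$. Fix any orientation of the Dynkin diagram, and
write $\bv_i=\dim V_i$, $\bw_i=\dim W_i$.

As in \cite{CB}, we record $W$ by one more vertex. Let
$\hI=I\sqcup\{\infty\}$, add an arrow $\infty\to i$ for each $i\in I$, and put
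$m_{\infty i}=\bw_i$. There is no oriented cycle, so we can fix a total order
$<$ on $\hI$ such that $i<j$ for every arrow $j\to i$. Its largest element is
$\infty$. The opposite order is denoted by $>$.

\subsection{The Coulomb branch}

Let $G=\prod\GL(V_i)$, $G_\cO=\prod\GL(V_i)[[z_i]]$,
$G_\cK=\prod\GL(V_i)((z_i))$ and $\Gr_G=G_\cK/G_\cO$. Let
$\bN_\cO=\bigoplus_e\bN_e$ be the sum over all arrows $e$ of the spaces
\[
  \bN_{j\to i}=\Hom_{\CC[[t]]}\bigl(V_j[[z_j]],V_i[[z_i]]\bigr),\qquad
  \bN_{\infty\to i}=\Hom(W_i,V_i)[[z_i]],
\]
where $t=z_i^{m_{ij}}=z_j^{m_{ji}}$. Using Laurent series instead, we get a
representation $\bN_\cK$ of $G_\cK$. Let $\cR\subset\cT$ be the subspaces of
$\Gr_G\times\bN_\cK$ whose fibers over $[g]$ are
$g\bN_\cO\cap\bN_\cO\subset g\bN_\cO$. The Coulomb branch is
$\cM_C=\Spec H^{G_\cO}_*(\cR)$, where the equivariant Borel--Moore homology
carries the convolution product \cite[\S2]{NW}. To define this homology one
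works over a finite union of orbits in $\Gr_G$, and divides by a $G_\cO$-stable
subbundle of $\cT$ of finite corank which is contained in $\cR$. We leave this
implicit. Let $\Gr_G^+$ be the locus of lattices contained in the
$V_i[[z_i]]$, and let $\cR^+$ be its preimage in $\cR$.

Let $w_{i,r}$ ($1\le r\le\bv_i$) be the equivariant parameters of the diagonal
torus of $G$, and let $\Weyl$ be the Weyl group of $G$. The convolution product
comes with embeddings of algebras
\begin{equation}\label{eq:embed}
  H^{G_\cO}_*(\cR)\overset{\bz^*}{\hookrightarrow}H^{G_\cO}_*(\Gr_G)
  \hookrightarrow\CC(w)[\sfu_{i,r}^{\pm1}]^{\Weyl},
\end{equation}
see \cite[\S5]{BFN1} and \cite[\S2(iv)]{NW}. Here $\bz^*$ is the pushforward to
$\cT$ followed by the inverse of the Thom isomorphism. The second map is given
by the localization theorem, and $\sfu^\nu=\prod\sfu_{i,r}^{\nu_{i,r}}$ is the
class of the fixed point $z^\nu$ attached to a coweight $\nu$. This is all that
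we use about the product. We write $\cA$ and $\cA^+$ for the images of
$H^{G_\cO}_*(\cR)$ and $H^{G_\cO}_*(\cR^+)$ in the field
$K=\CC(w,\sfu)^\Weyl$.

\subsection{The rings $\cA_\prec$}

Put $A_i=\prod_r(z-w_{i,r})$ for $i\in I$, and $A_\infty=z$. For any total
order $\prec$ on $\hI$ and any $i\in I$, put
\[
  P_i^\prec=\prod_{j\prec i}A_j^{m_{ji}},\qquad
  P_i^\succ=\prod_{j\succ i}A_j^{m_{ji}},\qquad
  P_i=P_i^\prec P_i^\succ .
\]
Let $C_i\in K[z]$ be the polynomial of degree less than $\bv_i$ such that
$C_i(w_{i,r})=\sfu_{i,r}P_i^<(w_{i,r})$. Then $K$ is the field of rational
functions in the coefficients of the $A_i$ and $C_i$.

Let $\cM_0$ be the variety of tuples of polynomials $(A_i,\sfc_i)_{i\in I}$,
where $A_i$ is monic of degree $\bv_i$, and $\sfc_i$ has smaller degree and is
coprime to $A_i$. It is the open subset of an affine space where a product of
resultants is nonzero. For each order $\prec$, the congruences
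\begin{equation}\label{eq:cong}
  C_i\equiv\sfc_iP_i^\prec\pmod{A_i}
\end{equation}
identify $\CC(\cM_0)$ with $K$. We define $\cA_\prec\subset K$ to be the image
of $\CC[\cM_0]$. For the order $<$ we have simply
$\sfc_i(w_{i,r})=\sfu_{i,r}$.

\subsection{Slices and zastava}\label{subsec:slice}

Let $\sG$ be the adjoint group with simple coroots $\alpha_i$ and simple roots
$\alpha_i^\vee$, where $\langle\alpha_i,\alpha_j^\vee\rangle=c_{ij}$. Let $\sT$
be its maximal torus, $U$ and $U_-$ the opposite maximal unipotent subgroups,
and $\Lambda_i$ the fundamental coweights. Put
\[
  \lambda=\sum\bw_i\Lambda_i,\qquad\alpha=\sum\bv_i\alpha_i,\qquad
  \mu=\lambda-\alpha .
\]
The generalized slice $\oW=\oW^\lambda_\mu$ is the scheme-theoretic
intersection of
\[
  U_1[[z^{-1}]]\;z^\mu\,\sT_1[[z^{-1}]]\;U_{-,1}[[z^{-1}]]
\]
with the preimage of the Schubert variety
$\overline{\sG[z]z^\lambda}\subset\sG((z^{-1}))/\sG[z]$. Here the subscript $1$
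means congruent to $1$ modulo $z^{-1}$. See \cite[\S2(xi)]{BFN2} and
\cite[\S2]{MW}.

We restate this in terms of polynomial matrices. First apply the Chevalley
involution, which exchanges $U$ with $U_-$ and changes the signs of $\lambda$
and $\mu$. Next let $\sH$ be the simply connected cover of $\sG$, and work in
$\sH\rtimes\sT$. This does not change the slice, since
$\sH((z^{-1}))z^{-\lambda}/\sH[z]$ is a connected component of
$\sG((z^{-1}))/\sG[z]$, and $\sT_1[[z^{-1}]]$ lifts uniquely to $\sH$. Let
$\cS$ be the $\sH[z]$-orbit of $[z^{-\lambda}]$ and $\oS$ its reduced closure.
Let $\cX\subset\sH((z^{-1}))z^{-\lambda}$ be the preimage of $\oS$. It is a
Zariski locally trivial $\sH[z]$-bundle over $\oS$.

Let $L_i$ be the $i$-th fundamental representation of $\sH$. Let $\xi_i$ be a
highest weight vector, and $\xi_i^*$ the linear form which takes its
coefficient. We extend $L_i$ to $\sH\rtimes\sT$ so that $\sT$ fixes $\xi_i$.
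Then $z^{-\lambda}$ acts on $L_i$ by a matrix which is polynomial in $z$. So
does every $g\in\cX$, as this is a closed condition on $[g]$ which holds on
$\cS$. Put $A_i(g)=\xi_i^*(g\xi_i)$. If every $A_i=A_i(g)$ is monic of degree
$\bv_i$, then $g$ has a Gauss decomposition
\begin{equation}\label{eq:gauss}
  g=yhx,\qquad h=\prod_{j\in\hI}h_j,\quad h_i=\alpha_i(A_i),\quad
  h_\infty=z^{-\lambda},
\end{equation}
with $y\in U_-((z^{-1}))$ and $x\in U((z^{-1}))$. The slice $\oW$ consists of
those $g$ for which moreover $x\equiv y\equiv1$ modulo $z^{-1}$. We have unique
decompositions $U((z^{-1}))=U_1[[z^{-1}]]\,U[z]$ and
$U_-((z^{-1}))=U_-[z]\,U_{-,1}[[z^{-1}]]$. Hence for any $g$ as in
\eqref{eq:gauss}, the double coset $U_-[z]\,g\,U[z]$ contains exactly one point
$\pi(g)$ of $\oW$. All of this holds for points with values in any
$\CC$-algebra.

Orbits of a unipotent group in an affine variety are closed, so
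$y\mapsto(y\xi_i)$ is a closed embedding of $U_-$ in $\prod L_i$. Since
$g\xi_i=A_i\,y\xi_i$, the condition $y\equiv1$ means that
\begin{equation}\label{eq:based}
  g\xi_i=z^{\bv_i}\xi_i+(\text{terms of lower degree in }z)
  \qquad\text{for all }i\in I.
\end{equation}
For the same reason, the finitely many coefficients of the $g\xi_i$ generate
the same ring as the coefficients of the $A_i$ and of $\log y$. The rows
$\xi_i^*g$ are related to $x$ in the same way. In particular $\oW$ is affine of
finite type. Let $\cW\subset\oW$ be the open subset where $[g]\in\cS$. The
following known fact is proved in Appendix~\ref{sec:app}.

\begin{Lemma}\label{lem:normal}
The scheme $\oW$ is normal, and $\oW\setminus\cW$ has codimension at least two
at each of its points.
\end{Lemma}

The open zastava space $\oZ^\alpha$ parametrizes based maps of degree $\alpha$
from $\BP^1$ to the flag variety. In Pl\"ucker coordinates, these are the maps
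$\BA^1\to\sH/U\subset\prod L_i$ whose components have the form
\eqref{eq:based}. The zastava space $Z^\alpha$ is the reduced closure of
$\oZ^\alpha$ in the affine space of all tuples of that form.

\section{Gluing}\label{sec:glue}

\subsection{The pure gauge theory}

The following is the case of general linear groups in \cite{BFM}.

\begin{Lemma}\label{lem:pure}
The image of $H^{G_\cO}_*(\Gr_G)$ in $K$ is $\cA_<$.
\end{Lemma}

\begin{proof}
By the K\"unneth formula we may assume that $G=\GL(\bv)$. The lattices of
colength one form a projective space $\BP^{\bv-1}$. By the localization
formula, it supports the classes
$\sum_rw_r^k\,\sfu_r/\prod_{s\ne r}(w_r-w_s)$ for $k\ge0$. The coefficients of
\[
  \sfc(z)=\sum_r\frac{A(z)-A(w_r)}{z-w_r}\cdot
  \frac{\sfu_r}{\prod_{s\ne r}(w_r-w_s)}
\]
are $H_G^*(\mathrm{pt})$-linear combinations of these. So
$H^{G_\cO}_*(\Gr_G^+)$ contains the polynomial ring over $H_G^*(\mathrm{pt})$
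in the coefficients of $\sfc$. They have colength one and homological degrees
$0,2,\dots,2\bv-2$. On the other hand, the Hermite normal form paves $\Gr_G^+$
by affine spaces indexed by $\nu\in\ZZ_{\ge0}^\bv$, of colength $\sum\nu_r$ and
dimension $\sum(r-1)\nu_r$. Thus the two rings have the same bigraded
dimension, and they coincide. Multiplication by $\sfu_1\cdots\sfu_\bv$ is
translation by $z$, so we get $H^{G_\cO}_*(\Gr_G)$ by inverting this element.
It is the resultant of $A$ and $\sfc$.
\end{proof}

\subsection{Euler classes}

An arrow $j\to i$ contributes the torus weights $\chi=w_{i,r}-w_{j,s}$ to
$\bN_\cK$. For a coweight $\nu$ of $G$, put
\[
  \ell_\chi(\nu)=m_{ji}\nu_{i,r}-m_{ij}\nu_{j,s}.
\]
For $j=\infty$ we read this as $\chi=w_{i,r}$ and
$\ell_\chi(\nu)=\bw_i\nu_{i,r}$. If $j\ne\infty$, the $\chi$-weight space of
$\bN_\cO$ is free of rank one over the larger of the two rings $\CC[[z_i]]$,
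$\CC[[z_j]]$. The variable $\zeta$ of that ring satisfies $z_i=\zeta^{m_{ji}}$
and $z_j=\zeta^{m_{ij}}$, so $z^\nu$ acts by $\zeta^{\ell_\chi(\nu)}$. Thus in
all cases the $\chi$-weight space of $z^\nu\bN_\cO$ lies in that of $\bN_\cO$
with codimension $\ell_\chi(\nu)$, or contains it with codimension
$-\ell_\chi(\nu)$.

By the localization theorem, the fundamental classes $[\cR_\nu]$ of the fibers
over the points $z^\nu$ form a basis of $H^{G_\cO}_*(\cR)$ after extension of
scalars to $\CC(w)$. We have
\[
  \bz^*[\cR_\nu]=e_\nu\sfu^\nu,\qquad
  e_\nu=\prod_\chi\chi^{\max(-\ell_\chi(\nu),0)}.
\]
No two of the weights $\chi$ are proportional. Hence \emph{$e_\nu$ and
$e_{-\nu}$ are coprime}.

We also need the usual triangularity (cf.\ \cite[\S6(i)]{BFN1}). Let $\nu$ be
dominant, with stabilizer $\Weyl_\nu$. The part of $\cR$ over the orbit
$\Gr_G^\nu$ is a vector bundle, so its equivariant homology is
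$\CC[w]^{\Weyl_\nu}$ times the fundamental class. These groups lie in even
degrees, so the long exact sequences of the stratification break into short
ones. Therefore each $p\in\CC[w]^{\Weyl_\nu}$ extends to a class supported over
the closure of $\Gr_G^\nu$, and every class is a finite sum of such extensions
with $p\neq0$, at most one for each $\nu$. By the localization formula, an
extension of $p$ has the form
\begin{equation}\label{eq:lead}
  \frac{p\,e_\nu}{E_\nu}\,\sfu^\nu+\cdots\ \in\cA .
\end{equation}
Here $E_\nu$ is the Euler class of the tangent space to $\Gr_G^\nu$ at $z^\nu$,
and all other dominant exponents of $\sfu$ are smaller than $\nu$. This element
lies in $\cA^+$ if all $\nu_{i,r}\ge0$. The same discussion applies to $\Gr_G$,
with $1$ in place of $e_\nu$. So by Lemma~\ref{lem:pure}, if $\nu$ is maximal
among the dominant exponents of some $f\in\cA_<$, then the coefficient of
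$\sfu^\nu$ in $f$ lies in $E_\nu^{-1}\CC[w]^{\Weyl_\nu}$.

\subsection{The intersection}

\begin{Proposition}\label{prop:glue}
We have $\cA=\bigcap_\prec\cA_\prec=\cA_<\cap\cA_>$ and
$\cA^+=\cA\cap\CC(w)[\sfu]$.
\end{Proposition}

\begin{proof}
Fix an order $\prec$. Call an arrow $j\to i$, and its weights, \emph{reversed}
if $j\prec i$. In the fiber $\bigoplus g\bN_e$ of $\cT$, replace $g\bN_e$ by
$\bN_e$ for each reversed arrow $e$. This gives another equivariant vector
bundle over $\Gr_G$ which contains $\cR$ as a closed subspace. Using it in
place of $\cT$, we get an $H_G^*(\mathrm{pt})$-linear map
$\bz^*_\prec\colon H^{G_\cO}_*(\cR)\to H^{G_\cO}_*(\Gr_G)=\cA_<$. In the
formula for the image of $[\cR_\nu]$, the exponent of a reversed weight changes
from $\max(-\ell_\chi(\nu),0)$ to $\max(\ell_\chi(\nu),0)$. Hence
$\bz_\prec^*=\sigma_\prec\circ\bz^*$, where $\sigma_\prec$ is the
$\CC(w)$-algebra automorphism given by
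\[
  \sigma_\prec(\sfu^\nu)
  =\sfu^\nu\prod_{\chi\text{ reversed}}\chi^{\ell_\chi(\nu)},
  \qquad\text{that is,}\qquad
  \sigma_\prec(\sfu_{i,r})
  =\pm\,\sfu_{i,r}\frac{P_i^\prec(w_{i,r})}{P_i^<(w_{i,r})}.
\]
The sign depends only on $i$. By \eqref{eq:cong}, $\sigma_\prec$ sends the
polynomial $\sfc_i$ for the order $\prec$ to $\pm\sfc_i$ for the order $<$. So
$\sigma_\prec(\cA_\prec)=\cA_<$. Since $\sigma_\prec(\cA)\subset\cA_<$, we
obtain $\cA\subset\cA_\prec$.

Conversely let $0\ne f\in\cA_<\cap\cA_>$, and let $\nu$ be maximal among its
dominant exponents. The coefficient of $\sfu^\nu$ in $f$ is $p/E_\nu$ for some
$p\in\CC[w]^{\Weyl_\nu}$. The element $\sigma_>(f)\in\cA_<$ has the same
exponents as $f$, and its coefficient of $\sfu^\nu$ is
$p\,e_{-\nu}/(e_\nu E_\nu)$. So $e_\nu$ divides $p\,e_{-\nu}$, and hence
divides $p$. We can therefore cancel this term of $f$ by subtracting an element
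\eqref{eq:lead} of $\cA$. This shrinks the finite set of dominant coweights
bounded above by a dominant exponent of $f$. By induction $f\in\cA$. If
$f\in\CC(w)[\sfu]$, we have subtracted only elements of $\cA^+$, so
$f\in\cA^+$. The inclusion $\cA^+\subset\CC(w)[\sfu]$ is clear.
\end{proof}

\begin{Remark}
Take the quiver $2\to1$ with $c_{12}=-1$, $c_{21}=-m$, $\bv=(1,1)$ and $W=0$.
Put $\chi=w_1-w_2$. Then $\cA_<$ is the Laurent polynomial ring over
$\CC[w_1,w_2]$ in $\sfu_1$, $\sfu_2$, and $\cA_>$ is the one in
$\chi^{-m}\sfu_1$, $\chi\sfu_2$. Their intersection has the basis
$\chi^{\max(b-ma,0)}\sfu_1^a\sfu_2^b$. This is the ring which is matched with
the equations for $B_2$ and $G_2$ in \cite[\S3]{NW}. It plays no special role
below.
\end{Remark}

\section{Charts}\label{sec:charts}

\subsection{Minors}

Let $\phi_i\colon\SL_2\to\sH$ be the $i$-th root homomorphism, with root
subgroups $x_i(a)\in U$ and $y_i(a)\in U_-$. Define the weight vector
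$\eta_i\in L_i$ by $y_i(a)\xi_i=\xi_i+a\eta_i$, and let $\eta_i^*$ take its
coefficient. For $g$ as in \eqref{eq:gauss}, consider the polynomials
\[
  B_i=\xi_i^*(g\eta_i),\qquad C_i=\eta_i^*(g\xi_i).
\]
Then $B_i/A_i$ and $C_i/A_i$ are the $i$-th simple root coordinates of $x$ and
$y$. So $\pi$ preserves $A_i$, and replaces $B_i$ and $C_i$ by their remainders
modulo $A_i$. We have $h\xi_i=A_i\xi_i$ and $h\eta_i=(P_i/A_i)\eta_i$, which
gives $\eta_i^*(g\eta_i)=(P_i+B_iC_i)/A_i$. This is the identity of
\cite[Theorem~1.17]{FZ}. The left side is a polynomial, so
\begin{equation}\label{eq:BC}
  B_iC_i\equiv-P_i\pmod{A_i}.
\end{equation}

\subsection{Products of rank one matrices}

Given a point of $\cM_0$, there are unique polynomials $\sfb_i$, $\sfd_i$ with
$A_i\sfd_i-\sfb_i\sfc_i=1$ and $\deg\sfb_i<\bv_i$. They depend regularly on the
point. Put
\[
  g_i=\phi_i\begin{pmatrix}A_i&\sfb_i\\ \sfc_i&\sfd_i\end{pmatrix}
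  =y_i(\sfc_i/A_i)\,h_i\,x_i(\sfb_i/A_i),\qquad g_\infty=h_\infty .
\]
The product of all $g_j$ ($j\in\hI$), taken in increasing order for $\prec$,
lies in $\sH[z]z^{-\lambda}\sH[z]\subset\cX$. For $j\ne i$, the subgroups $x_j$
and $y_i$ commute, and we have $h_jy_i(a)=y_i(A_j^{m_{ji}}a)h_j$ and
$x_i(a)h_j=h_jx_i(A_j^{m_{ji}}a)$. Therefore
\begin{equation}\label{eq:product}
  \prod_{j\in\hI}g_j=
  \prod_{i\in I}y_i\Bigl(\frac{\sfc_iP_i^\prec}{A_i}\Bigr)\cdot h\cdot
  \prod_{i\in I}x_i\Bigl(\frac{\sfb_iP_i^\succ}{A_i}\Bigr).
\end{equation}
Applying $\pi$, we get a morphism $\iota_\prec\colon\cM_0\to\oW$. By
\eqref{eq:product} it preserves the polynomials $A_i$, and the minors $C_i$ of
the image are given by \eqref{eq:cong}.

Let $\cM_0^\circ\subset\cM_0$ and $\cW^\circ\subset\oW$ be the open subsets
where the polynomials $A_j$ ($j\in\hI$) are pairwise coprime. The next lemma
recovers the coordinates of \cite{FKMM}.

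\begin{Lemma}\label{lem:generic}
Each $\iota_\prec$ restricts to an isomorphism $\cM_0^\circ\cong\cW^\circ$.
\end{Lemma}

\begin{proof}
On $\cW^\circ$ the polynomial $P_i$ is invertible modulo $A_i$, and so is $C_i$
by \eqref{eq:BC}. Solving \eqref{eq:cong} for $\sfc_i$, we get a morphism
$\cW^\circ\to\cM_0^\circ$ which is left inverse to $\iota_\prec$. Since
$\cW^\circ$ is reduced, it suffices to show that a closed point $g=yhx$ of
$\cW^\circ$ is determined by the $A_i$ and $C_i$. Note that $y$ and $x$ are
rational in $z$.

Let $p\in\CC$, and choose $i\in I$ such that $A_j(p)\ne0$ for all other
$j\in I$. Write $y=y'\,y_i(C_i/A_i)$. Then $y'$ lies in the subgroup
$U_-^i\subset U_-$ where the $i$-th simple root coordinate vanishes. For
$j\ne i$, the vector $y'\xi_j=y\xi_j=g\xi_j/A_j$ is regular at $p$. The tuple
$(\xi_j)_{j\ne i}$ has trivial stabilizer in $U_-^i$, so its orbit map is a
closed embedding. Hence $y'$ is regular at $p$.

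If a second point $\tilde yh\tilde x$ has the same $A_i$ and $C_i$, it follows
that $y\tilde y^{-1}=y'(\tilde y')^{-1}$ is regular at every $p\in\CC$. It
equals $1$ at $z=\infty$, so $y=\tilde y$. The $B_i$ are determined by
\eqref{eq:BC}, and the same argument with rows gives $x=\tilde x$.
\end{proof}

\subsection{Unipotent actions}

The condition \eqref{eq:based} is preserved by left multiplication by a
constant $n\in U$. Hence for $g\in\oW$ the point $n\cdot g=\pi(ng)$ is defined,
and it lies in $ng\,U[z]$. This is a left action of $U$ on $\oW$, and
$(n\cdot g)\xi_j=ng\xi_j$. In the same way
$g\cdot n_-=\pi(gn_-)\in U_-[z]\,gn_-$ is a right action of $U_-$.

We have $\xi_i^*x_i(a)=\xi_i^*+a\eta_i^*$ and $\eta_i^*x_i(a)=\eta_i^*$, while
$\xi_j^*x_i(a)=\xi_j^*$ for $j\ne i$. Similar formulas hold for $y_i(a)$.
Therefore
\begin{equation}\label{eq:flow}
\begin{aligned}
  &x_i(a)\text{ sends $A_i$ to $A_i+aC_i$, and fixes $C_i$ and all
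  $A_j$, $B_j$ with $j\ne i$},\\
  &y_i(a)\text{ sends $A_i$ to $A_i+aB_i$, and fixes $B_i$ and all
  $A_j$, $C_j$ with $j\ne i$}.
\end{aligned}
\end{equation}

\begin{Lemma}\label{lem:move}
For every $g\in\cW$ there are $n\in U$ and $n_-\in U_-$ such that
$n\cdot(g\cdot n_-)\in\cW^\circ$.
\end{Lemma}

\begin{proof}
Since $g\in\sH[z]z^{-\lambda}\sH[z]$, the operator $g(p)$ on $L_j$ is
invertible for $p\ne0$ and nonzero for $p=0$. The orbit $U_-\xi_j$ spans $L_j$,
so a general $n_-$ satisfies $g(0)n_-\xi_j\ne0$ for all $j\in I$. Replace $g$
by $g\cdot n_-$. Now the vectors $g\xi_j$ vanish nowhere, and they define a
morphism $\gamma$ from $\BA^1$ to the flag variety in $\prod\BP(L_j)$. The
polynomial $A_j(n\cdot g)$ vanishes at $p$ exactly when $n\gamma(p)$ lies in
the Schubert divisor $\Sigma_j=\{\xi_j^*=0\}$.

We finish by the dimension count of \cite{Kl}. For $i\ne j$ the intersection
$\Sigma_i\cap\Sigma_j$ has codimension two. As $\sH$ acts transitively, the
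pairs $(k,p)\in\sH\times\BA^1$ with $k\gamma(p)\in\Sigma_i\cap\Sigma_j$ form a
set of dimension $\dim\sH-1$. So for general $k$ the curve $k\gamma$ misses all
these intersections, and $k\gamma(0)$ lies in no $\Sigma_j$. A general $k$ has
the form $b_-n$, where $n\in U$ and $b_-$ lies in the Borel subgroup containing
$U_-$. Since $b_-$ preserves every $\Sigma_j$, the curve $n\gamma$ has the same
two properties. They say that $n\cdot g\in\cW^\circ$.
\end{proof}

\section{Slices}\label{sec:main}

\begin{Theorem}[\cite{NW} in type $BCFG$, \cite{BFN2} in type $ADE$]
\label{thm:main}
Let the Cartan matrix be of finite type. For any orientation and any $V$, $W$,
the following hold.

\textup{(1)} If $W=0$, then $\cM_C\cong\oZ^\alpha$.

\textup{(2)} In general $\cM_C\cong\oW^\lambda_\mu$.

\textup{(3)} $\Spec H^{G_\cO}_*(\cR^+)\cong Z^\alpha$.

\noindent
The isomorphisms identify $H_G^*(\mathrm{pt})$ with the ring generated by the
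coefficients of the minors $A_i$.
\end{Theorem}

\begin{proof}[Proof of \textup{(2)}]
Each irreducible component of $\oW$ is stable under the connected groups $U$
and $U_-$. It meets $\cW$ by Lemma~\ref{lem:normal}, so it meets $\cW^\circ$ by
Lemma~\ref{lem:move}. By Lemma~\ref{lem:generic}, $\cW^\circ$ is irreducible.
Hence $\oW$ is a normal irreducible variety, and the minors $A_i$, $C_i$
identify its function field with $K$. Each $\iota_\prec$ is a birational
morphism, so $\CC[\oW]\subset\cA_\prec$. By Proposition~\ref{prop:glue}, it
remains to show that any $f\in\bigcap_\prec\cA_\prec$ is regular on $\oW$.

For $i\in I$, let $\Omega_i\subset\oW$ be the open subset where
\begin{itemize}
\item the $A_j$ with $j\in\hI\setminus\{i\}$ are pairwise coprime,
\item $C_i$ is coprime to $A_i$, and $B_j$ is coprime to $A_j$ for all
$j\in I\setminus\{i\}$.
\end{itemize}
Define $\Omega_i'$ in the same way, with the letters $B$ and $C$ exchanged.
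Both sets contain $\cW^\circ$. By \eqref{eq:flow}, $\Omega_i$ is stable under
$x_i(\CC)$ and $\Omega_i'$ is stable under $y_i(\CC)$.

By \eqref{eq:cong} and \eqref{eq:BC}, the rational map $\iota_\prec^{-1}$ is
given by
\[
  \sfc_j\equiv C_j/P_j^\prec\equiv-P_j^\succ/B_j\pmod{A_j}.
\]
Choose an order in which $i$ is the smallest element. Then $\sfc_i=C_i$, and
$A_i$ does not occur in any $P_j^\succ$. Using the second expression for
$j\ne i$, we see that $\iota_\prec^{-1}$ is a morphism $\Omega_i\to\cM_0$. So
$f$ is regular on $\Omega_i$. If instead $i$ is the largest element, then
$\sfc_i\equiv-1/B_i$, and $A_i$ does not occur in any $P_j^\prec$. Using the
first expression for $j\neq i$, we see that $f$ is regular on $\Omega_i'$.

Suppose that $f$ has a pole along a prime divisor $D$. Then $D$ is an
irreducible component of the complement of $\Omega_i$, so it is stable under
the connected group $x_i(\CC)$. Likewise it is stable under $y_i(\CC)$. This
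holds for all $i$, so $D$ is stable under $U$ and $U_-$. But $D$ meets $\cW$ by
Lemma~\ref{lem:normal}, and then it meets $\cW^\circ\subset\Omega_i$ by
Lemma~\ref{lem:move}. This is a contradiction. Since $\oW$ is normal, $f$ is
regular.
\end{proof}

\begin{proof}[Proof of \textup{(1)}]
If $\lambda=0$, then $\cX=\sH[z]$. For any $\CC$-algebra $R$, a map
$\BA^1_R\to\sH/U$ lifts to $\sH$, because $U$-torsors on affine schemes are
trivial. The lift is unique up to $U(R[z])$. If the map satisfies
\eqref{eq:based}, exactly one lift lies in $\oW$. Thus $g\mapsto(g\xi_i)$ is an
isomorphism $\oW^0_{-\alpha}\cong\oZ^\alpha$, and (1) follows from (2).
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
Over $\Gr_G^+$ we have $g\bN_{\infty\to i}\subset\bN_{\infty\to i}$. So $\cR^+$
is a vector bundle over the corresponding space for $W=0$, and $\bz^*$ factors
through the Thom isomorphism. Hence the subring $\cA^+\subset K$ does not
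depend on $W$.

Let $\cZ\subset\CC[\oW]=\cA$ be the subring generated by the coefficients of
the $A_i$ and of $\log y$. We compute it in the chart $\iota_<$. By
\eqref{eq:product}, $y$ is the $U_{-,1}[[z^{-1}]]$-factor of
$\prod y_i(\sfc_iP_i^</A_i)$. Since $\infty$ is the largest vertex, this
expression does not involve $W$. So $\cZ\subset K$ does not depend on $W$
either. Taking $W=0$, we see that $\cZ$ is the ring of functions on
$\oZ^\alpha$ generated by the coefficients of the $g\xi_i$. That is,
$\cZ=\CC[Z^\alpha]$. The same expression is polynomial in the coefficients of
the $\sfc_i$, so $\cZ\subset\cA\cap\CC(w)[\sfu]=\cA^+$.

For the converse, introduce the grading
\[
  \deg z=\deg w_{i,r}=1,\qquad\deg\sfu_{i,r}=\bv_i-\deg P_i^<,
\]
which is independent of $W$. Each $\cA_\prec$ has homogeneous generators, so
$\cA^+$ is graded by Proposition~\ref{prop:glue}. In \eqref{eq:product} for the
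order $<$, the argument of $y_i$ is homogeneous of degree $0$. The argument of
$x_i$ is homogeneous of degree
$\deg P_i-2\bv_i=\langle\mu,\alpha_i^\vee\rangle$. The decompositions defining
$\pi$ are unique, so they respect the grading. Hence for $k\ge1$ the
coefficient of $z^{-k}$ in $\log y$ has degree $k$. In the component of
$\log x$ along a positive root $\beta^\vee$, it has degree
$k+\langle\mu,\beta^\vee\rangle$. These coefficients generate $\CC[\oW]$,
together with the nonleading coefficients of the $A_i$, which have positive
degree.

Let $f\in\cA^+$ be homogeneous of degree $d$. Choose $W$ so large that
$\langle\mu,\alpha_i^\vee\rangle\ge|d|$ for all $i$. By (2), $f$ is a
polynomial in the above generators. All of them have positive degree, and those
coming from $x$ have degree greater than $|d|$. So the latter are not needed,
and $f\in\cZ$.
\end{proof}

\appendix
\section{Normality of slices}\label{sec:app}

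Lemma~\ref{lem:normal} is known from \cite[\S2]{BFN2} and \cite{Zhou}. We prove
it by a relative version of the lifting argument which Muthiah and Weekes
\cite{MW} used to show that $\cW$ is smooth.

The affine Schubert variety $\oS$ is normal (\cite[Theorem~8]{Fal},
\cite[Theorem~0.3]{PR}). All the orbits in it have dimensions of the same
parity, so $\oS\setminus\cS$ has codimension at least two. The group $\sH[z]$
acts on $\oS$ through the smooth algebraic group $\sH_N=\sH(\CC[z]/z^N)$ for
some $N$. It therefore suffices to show that the morphism
\[
  \sH_N\times\oW\to\oS,\qquad(k,g)\mapsto k[g],
\]
is smooth. We check the infinitesimal lifting criterion.

Let $R$ be a local Artinian $\CC$-algebra and $J\subset R$ an ideal with
$J^2=0$. Let $s\in\oS(R)$, and let $(\bar k,\bar g)$ be an $R/J$-point over
$s$. After lifting $\bar k$ and translating $s$, we may assume $\bar k=1$.
Since $\cX\to\oS$ is locally trivial, $s=[g]$ for some $g\in\cX(R)$. Since
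$\sH$ is smooth, $\sH(R[z])\to\sH((R/J)[z])$ is onto, and we can choose $g$ to
be a lift of $\bar g$.

Now $A_i(g)$ is the sum of a monic polynomial $A_i'$ of degree $\bv_i$ and an
element of $J[z]$. Dividing the latter by $A_i'$, we get
\[
  A_i(g)=(1+q_i)A_i'+r_i,\qquad q_i,r_i\in J[z],\quad\deg r_i<\bv_i .
\]
Multiply $g$ on the right by $\prod\alpha_i(1-q_i)\in\sH(R[z])$. This changes
neither $[g]$ nor $\bar g$, and it replaces $A_i(g)$ by the monic polynomial
$A_i'+r_i$. So $\pi(g)=n_-gn$ is defined, with $n_-\in U_-(R[z])$ and
$n\in U(R[z])$. Both are trivial modulo $J$, because $\bar g$ already lies in
$\oW$. Then $(n_-^{-1},\pi(g))$ is the required lift. \qed

\begin{thebibliography}{FKMM}

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky,
\emph{Cluster algebras III: Upper bounds and double Bruhat cells},
Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem[BFM]{BFM} R.~Bezrukavnikov, M.~Finkelberg and I.~Mirkovi\'c,
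\emph{Equivariant homology and $K$-theory of affine Grassmannians and Toda
lattices}, Compos. Math. \textbf{141} (2005), 746--768.

\bibitem[BDF]{BDF} A.~Braverman, G.~Dobrovolska and M.~Finkelberg,
\emph{Gaiotto--Witten superpotential and Whittaker $D$-modules on monopoles},
Adv. Math. \textbf{300} (2016), 451--472.

\bibitem[BF]{BF} A.~Braverman and M.~Finkelberg,
\emph{Semi-infinite Schubert varieties and quantum $K$-theory of flag
manifolds}, J. Amer. Math. Soc. \textbf{27} (2014), 1147--1168.

\bibitem[BFN1]{BFN1} A.~Braverman, M.~Finkelberg and H.~Nakajima,
\emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional
$\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018),
1071--1147.

\bibitem[BFN2]{BFN2} A.~Braverman, M.~Finkelberg and H.~Nakajima,
\emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices
in the affine Grassmannian}, Adv. Theor. Math. Phys. \textbf{23} (2019),
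75--166.

\bibitem[CB]{CB} W.~Crawley-Boevey,
\emph{Geometry of the moment map for representations of quivers},
Compositio Math. \textbf{126} (2001), 257--293.

\bibitem[Fal]{Fal} G.~Faltings,
\emph{Algebraic loop groups and moduli spaces of bundles},
J. Eur. Math. Soc. \textbf{5} (2003), 41--68.

\bibitem[FKMM]{FKMM} M.~Finkelberg, A.~Kuznetsov, N.~Markarian and
I.~Mirkovi\'c, \emph{A note on a symplectic structure on the space of
$G$-monopoles}, Comm. Math. Phys. \textbf{201} (1999), 411--421.

\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky,
\emph{Double Bruhat cells and total positivity},
J. Amer. Math. Soc. \textbf{12} (1999), 335--380.

\bibitem[GW]{GW} T.~Gannon and B.~Webster,
\emph{Functoriality of Coulomb branches}, arXiv:2501.09962.

\bibitem[KPW]{KPW} J.~Kamnitzer, K.~Pham and A.~Weekes,
\emph{Hamiltonian reduction for affine Grassmannian slices and truncated
shifted Yangians}, Adv. Math. \textbf{399} (2022), arXiv:2009.11791.

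\bibitem[Kl]{Kl} S.~Kleiman,
\emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[KP]{KP} V.~Krylov and I.~Perunov,
\emph{Almost dominant generalized slices and convolution diagrams over them},
Adv. Math. \textbf{392} (2021), arXiv:1903.08277.

\bibitem[MW]{MW} D.~Muthiah and A.~Weekes,
\emph{Symplectic leaves for generalized affine Grassmannian slices},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023), arXiv:1902.09771.

\bibitem[NW]{NW} H.~Nakajima and A.~Weekes,
\emph{Coulomb branches of quiver gauge theories with symmetrizers},
J. Eur. Math. Soc. \textbf{25} (2023), 203--230.

\bibitem[PR]{PR} G.~Pappas and M.~Rapoport,
\emph{Twisted loop groups and their affine flag varieties},
Adv. Math. \textbf{219} (2008), 118--198.

\bibitem[Tel]{Tel} C.~Teleman,
\emph{The r\^ole of Coulomb branches in 2D gauge theory},
J. Eur. Math. Soc. \textbf{23} (2021), 3497--3520.

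\bibitem[Zh]{Zhou} Y.~Zhou,
\emph{Note on some properties of generalized affine Grassmannian slices},
arXiv:2011.04109.

\end{thebibliography}

\end{document}
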